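\documentclass[12pt,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}
\newtheorem{remark}[lem]{Remark}
\newtheorem{defn}[lem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}

\title[Marchenko equations and Beurling weights]{Marchenko equations, Beurling weights, and the decay of Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Geronimo and Iliev which determines the rate of exponential decay of a Jacobi matrix from the negative Fourier coefficients of its scattering function. One contraction and one residue calculation yield a criterion valid for every increasing Beurling weight and every position of the mass points. The original formulation fails for certain irregular weights and for mass points on the critical circle. We prove it under a condition on the weight and the mass points, and show by counterexamples that this condition cannot be weakened.
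\end{abstract}

\maketitle

\section{Introduction}\label{se1}
The problem of reading the decay of recurrence coefficients from the orthogonality measure has a long history. On the unit circle, Baxter \cite{ba} treated weighted summability and Nevai and Totik \cite{nt} treated exponential decay. Geronimo and Mart\'{\i}nez-Finkelshtein \cite{gm} then showed that, for exponentially growing weights, the decay is governed by the negative Fourier coefficients of the scattering function. On the real line the problem was studied by Geronimo \cite{ger}, and Damanik and Simon \cite{ds} found the exact exponential rate in terms of the Jost function and the so-called canonical masses. Geronimo and Iliev \cite[Theorem 4.22]{gi} refined this to a criterion for summability against an increasing Beurling weight. Their proof obtains one implication from Gronwall estimates in Banach algebras. For the other it removes the masses, passes to the circle by one of four Szeg\H{o} maps, applies the main result of \cite{gm}, which rests on Baxter's theorem and on asymptotics of the recurrence coefficients, and restores the masses using two theorems of \cite{ger}.

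In this paper we derive both implications from a single estimate, using none of the results just listed. In Section~\ref{se2} we solve the discrete Marchenko equation for large index and check by residues that the solution gives the orthogonal polynomials. It follows that the recurrence coefficients agree, up to a quadratic error, with differences of the Marchenko kernel. Masses and zeros of the Jost function at $\pm1$ need no separate treatment. In Section~\ref{se3} we deduce a criterion that holds for all increasing Beurling weights (Theorem~\ref{general}) and convert it into the criterion of \cite{gi} (Theorem~\ref{main}). The conversion requires a hypothesis which is absent from \cite{gi}, and Section~\ref{se4} shows that \emph{without it the statement is false}. The exceptions are of two kinds: weights for which the division lemma \cite[Lemma 4.2]{gi} fails, and masses whose zeros lie exactly on the critical circle $|z|=1/R$. We give a counterexample for each weight and each position of a zero that we exclude, and Theorem~\ref{general} supplies the correct criterion in those cases.

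The tools are classical. The discrete Marchenko equation and the recovery of a Jacobi matrix from its solution go back to Case and Chiu \cite{cc} and Guseinov \cite{gus}; see also \cite[Chapter 10]{te}. Damanik and Simon remark in \cite{ds} that this equation should also yield their inverse results. The closest estimate to ours that we know is that of Egorova and Golinskii \cite[Lemma 4.2]{eg}, who bound the coefficients from above by differences of the kernel and a quadratic term, in the absence of masses and of zeros at $\pm1$. Related linearizations appear in \cite{gm,si}. Our residue calculation extends the one made for Bernstein-Szeg\H{o} measures in \cite[Theorem 2.1]{gi}. What is added here is the direct route from the measure to a two-sided comparison of tails, and the determination of the range in which the criterion of \cite{gi} is valid.

\section{Marchenko equations}\label{se2}
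We work with the class of measures introduced in \cite{gi}. Throughout, ``analytic on'' a closed set means analytic in a neighborhood of it.

\begin{defn}\label{class}
Let $f$ be analytic on the closed unit disk, with real Taylor coefficients and $f(0)>0$, and suppose that its zeros in the closed disk are real and simple. Let $z_1,\dots,z_M$ be the zeros in the open disk and put $x_j=\frac12(z_j+1/z_j)$. The class $\cM$ consists of the measures
\begin{equation}\label{measure}
d\rho=\frac{2\sin\theta}{\pi|f(e^{i\theta})|^2}\,dx+\sum_{j=1}^M\rho_j\delta_{x_j},
\qquad x=\cos\theta,\quad 0<\theta<\pi,
\end{equation}
with $f$ as above and arbitrary $\rho_j>0$. We call $f$ the \emph{Jost function} and $\cS(z)=f(1/z)/f(z)$ the \emph{scattering function} of $\rho$.
\end{defn}

The recurrence coefficients $(a,b)$ of $\rho$ are defined by the relation
\[
xp_n=a_{n+1}p_{n+1}+b_np_n+a_np_{n-1}
\]
for its orthonormal polynomials. We arrange them in one sequence,
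\[
c_{2n-1}=-2b_{n-1},\qquad c_{2n}=1-4a_n^2,\qquad n\ge1.
\]

\begin{remark}
The standing hypothesis in \cite{gi} is given in two equivalent forms: $\rho\in\cM$, or $c_n$ decays exponentially. We use the first, in terms of which $\cS$ is defined. That the second implies the first, with $f$ equal to the function denoted $\hat f_+$ in \cite{gi}, is the classical construction of the Jost function \cite{gc}, \cite[Appendix A]{ds}. The opposite implication is contained in Theorem~\ref{linear} below.
\end{remark}

Fix $\rho\in\cM$. A zero of $f$ at $\pm1$ cancels in $\cS$, so $\cS$ is analytic on the unit circle. Put
\begin{equation}\label{G}
\kappa_j=\frac{(z_j-1/z_j)^2}{z_jf'(z_j)^2\rho_j},\qquad
G(z)=\cS(z)-\sum_{j=1}^M\frac{\kappa_j}{z-z_j}=\sum_{n\in\Z}F_nz^{-n},
\end{equation}
the expansion being taken on $|z|=1$. The numbers $F_n$ form the Marchenko kernel. They are real and decay exponentially. Multiplication by $f$ gives
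\begin{equation}\label{E}
f(1/z)=f(z)G(z)+E(z),\qquad E(z)=\sum_{j=1}^M\frac{\kappa_jf(z)}{z-z_j},
\end{equation}
where $E$ is analytic on the closed disk and $E(z_j)=\kappa_jf'(z_j)$. Finally, let
\[
d_n=F_n-F_{n+2},\qquad T_n=\sum_{k\ge n}|F_k|.
\]

\begin{thm}\label{linear}
For every $\rho\in\cM$ we have $c_n=d_n+O(T_n^2)$ as $n\to\infty$.
\end{thm}

\begin{proof}
Take $n\ge1$ so large that $T_{2n+1}\le1/2$, and consider the Marchenko equation
\begin{equation}\label{march}
v_0=1,\qquad v_j=\sum_{k\ge0}F_{2n+j+k}v_k\quad(j\ge1).
\end{equation}
The right-hand side defines an operator of norm at most $T_{2n+1}$ on $\ell^1$. Hence there is a real solution with $\sum_{j\ge1}|v_j|\le2T_{2n+1}$. With $v(z)=\sum_{k\ge0}v_kz^k$, equation \eqref{march} says that the absolutely convergent Fourier series
\[
w(z)=v(1/z)-z^{2n}G(z)v(z)
\]
contains no negative powers of $z$. Its first two coefficients are
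\begin{equation}\label{ab}
\begin{split}
\alpha_n&=1-\sum_{k\ge0}F_{2n+k}v_k=1-F_{2n}+O(T_{2n}^2),\\
\beta_n&=-\sum_{k\ge0}F_{2n-1+k}v_k=-F_{2n-1}+O(T_{2n-1}^2).
\end{split}
\end{equation}

Set $u(z)=z^nv(z)$. By \eqref{E}, on the unit circle
\begin{equation}\label{two}
f(z)u(1/z)-f(1/z)u(z)=z^{-n}f(z)w(z)-E(z)u(z).
\end{equation}
The left-hand side changes sign under $z\to1/z$, and the right-hand side has no powers below $z^{-n}$. So both are linear combinations of $z^{-k}-z^k$, $1\le k\le n$. They therefore equal $(1/z-z)P(y)$, where $P$ is a real polynomial of degree at most $n-1$ in $y=z+1/z=2x$. The right-hand side of \eqref{two} represents this function throughout $0<|z|\le1$, and at $z=z_j$ it gives
\begin{equation}\label{atzj}
(1/z_j-z_j)P(2x_j)=-\kappa_jf'(z_j)u(z_j).
\end{equation}

We claim that $P$ is an orthogonal polynomial for $\rho$. Let $Q$ be a polynomial in $y$. Using $2\sin^2\theta=-\frac12(1/z-z)^2$, the left-hand side of \eqref{two}, and the symmetry $z\to1/z$, we find
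\begin{align*}
\int_{-1}^1PQ\,d\rho
&=\frac12\oint_{|z|=1}Q(y)(1/z-z)\left(\frac{u(z)}{f(z)}-\frac{u(1/z)}{f(1/z)}\right)\frac{dz}{2\pi iz}\\
&=\oint_{|z|=1}Q(y)\,\frac{(1-z^2)u(z)}{z^2f(z)}\,\frac{dz}{2\pi i}.
\end{align*}
The factor $1-z^2$ removes any pole on the circle. By \eqref{atzj} and the definition of $\kappa_j$, the residue at $z_j$ is $-\rho_jP(2x_j)Q(2x_j)$, which cancels the contribution of the mass at $x_j$. Thus the full integral $\int PQ\,d\rho$ equals the residue at the origin. This residue is $0$ if $\deg Q<n-1$, and $1/f(0)$ if $Q=y^{n-1}$. Hence $P$ is a nonzero multiple of the monic orthogonal polynomial $\pi_{n-1}(y)$.

The coefficients of $z^{-n}$ and $z^{1-n}$ on the right of \eqref{two} show that
\[
P(y)=f(0)\alpha_ny^{n-1}+\bigl(f(0)\beta_n+f'(0)\alpha_n\bigr)y^{n-2}+\cdots.
\]
Consequently
\[
\|\pi_{n-1}\|^2=\frac1{f(0)^2\alpha_n},\qquad
\pi_{n-1}=y^{n-1}+\left(\frac{\beta_n}{\alpha_n}+\frac{f'(0)}{f(0)}\right)y^{n-2}+\cdots.
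\]
Since $4a_n^2=\|\pi_n\|^2/\|\pi_{n-1}\|^2$ and $\pi_n=(y-2b_{n-1})\pi_{n-1}-4a_{n-1}^2\pi_{n-2}$, we obtain for large $n$
\[
c_{2n}=1-\frac{\alpha_n}{\alpha_{n+1}},\qquad
c_{2n-1}=\frac{\beta_{n+1}}{\alpha_{n+1}}-\frac{\beta_n}{\alpha_n}.
\]
Substituting \eqref{ab} completes the proof.
\end{proof}

The error term is too small to affect any increasing weight.

\begin{coro}\label{tails}
If $\omega$ is a positive nondecreasing sequence, then $\sum_{n\ge1}\omega(n)|c_n|<\infty$ if and only if $\sum_{n\ge1}\omega(n)|d_n|<\infty$.
\end{coro}

\begin{proof}
Put $C_N=\sum_{n\ge N}|c_n|$ and $D_N=\sum_{n\ge N}|d_n|$. From $F_k=d_k+d_{k+2}+\cdots$ and the Cauchy-Schwarz inequality,
\[
T_n^2\le\Bigl(\sum_{m\ge n}m|d_m|\Bigr)^2\le D_n\sum_{m\ge n}m^2|d_m|.
\]
Hence $\sum_{n\ge N}T_n^2\le D_N\sum_{m\ge N}m^3|d_m|$, and the last sum tends to zero. By Theorem~\ref{linear},
\[
\tfrac12D_N\le C_N\le\tfrac32D_N\qquad\text{for all large }N.
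\]
It remains to note that
\[
\sum_{n\ge N}\omega(n)|c_n|=\omega(N)C_N+\sum_{k>N}\bigl(\omega(k)-\omega(k-1)\bigr)C_k,
\]
and likewise for $d_n$.
\end{proof}

\section{Beurling weights}\label{se3}
An \emph{increasing Beurling weight} is an even sequence $\nu$ on $\Z$, nondecreasing for $n\ge0$, with $\nu(0)=1$ and $\nu(n+m)\le\nu(n)\nu(m)$. We fix such a weight and assume that
\[
R=\lim_{n\to\infty}\nu(n)^{1/n}=\inf_{n\ge1}\nu(n)^{1/n}>1.
\]
As in \cite{gi}, we put $\hat\nu(n)=(|n|+1)\nu(n)$, and $(a,b)\in\hat l_\nu$ means that
\[
\sum_{n\ge1}n\nu(2n)\bigl(|1-4a_n^2|+|b_{n-1}|\bigr)<\infty.
\]
Since $\nu(2n-1)\le\nu(2n)\le\nu(1)\nu(2n-1)$, this is the same as $\sum\hat\nu(n)|c_n|<\infty$.

Let $\cB$ be the space of functions $g(z)=\sum_{n\in\Z}g_nz^{-n}$, analytic on the unit circle, such that
\[
\sum_{n\ge0}\hat\nu(n)|g_n|<\infty.
\]
In the notation of \cite{gi} this condition reads ${\mathcal P}_-(g)\in{\mathcal A}^-_{\hat\nu}$. Because $\nu(n)\ge R^n$, the series of any $g\in\cB$ converges absolutely on the annulus $1/R\le|z|\le1$. It extends $g$ to a function which is continuous there and analytic inside.

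\begin{thm}\label{general}
Let $\rho\in\cM$, and let $G$ be given by \eqref{G}. Then $(a,b)\in\hat l_\nu$ if and only if $(1-z^2)G\in\cB$.
\end{thm}

\begin{proof}
The coefficient of $z^{-n}$ in $(1-z^2)G$ is $d_n$. Apply Corollary~\ref{tails} with $\omega=\hat\nu$.
\end{proof}

We now pass to the formulation in \cite{gi}. When $f$ extends continuously to $|z|\le R$, analytically inside, the mass at a zero $z_j$ with $1/R\le|z_j|<1$ is called \emph{canonical} if
\begin{equation}\label{canon}
\rho_j=\frac{(z_j-1/z_j)^2}{z_jf'(z_j)f(1/z_j)},
\quad\text{that is,}\quad f(1/z_j)=\kappa_jf'(z_j).
\end{equation}
Let
\[
\tilde\cS(z)=\cS(z)\prod_{\zeta}\frac{z-\zeta}{1/z-\zeta},
\]
where $\zeta$ runs over the zeros of $f$ with $1/R\le|\zeta|\le1$. Theorem 4.22 of \cite{gi} asserts that the following conditions on $\rho\in\cM$ are equivalent:
\begin{itemize}
\item[(A)] $(a,b)\in\hat l_\nu$;
\item[(B)] $\tilde\cS\in\cB$, and the masses at all zeros with $1/R\le|z_j|<1$ are canonical.
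\end{itemize}
We will see that $\tilde\cS\in\cB$ forces $f$ to extend to $|z|\le R$, so that (B) is meaningful. We start with a simple observation, which is a form of \cite[Lemma 2]{gm}.

\begin{lem}\label{mult}
The space $\cB$ contains $1$, and it contains $1/(z-\zeta)$ for $|\zeta|<1/R$. It is preserved by multiplication by $1/z$ and by any function analytic on the closed unit disk.
\end{lem}

\begin{proof}
The first statement follows from $\hat\nu(n)^{1/n}\to R$. The statement about $1/z$ follows from $\hat\nu(n+1)\le2\nu(1)\hat\nu(n)$. For a multiplier $\sum_{k\ge0}h_kz^k$, monotonicity gives
\[
\sum_{n\ge0}\hat\nu(n)\Bigl|\sum_{k\ge0}h_kg_{n+k}\Bigr|
\le\sum_{k\ge0}|h_k|\sum_{m\ge0}\hat\nu(m)|g_m|.\qedhere
\]
\end{proof}

\begin{lem}\label{translate}
Let $q(z)=\prod(z-z_j)$, the product being over the zeros with $1/R\le|z_j|<1$. Then {\rm(B)} holds if and only if $qG$ belongs to $\cB$ and vanishes at the zeros of $q$.
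\end{lem}

\begin{proof}
For $\zeta=\pm1$ we have $(z-\zeta)/(1/z-\zeta)=-\zeta z$, and for $|\zeta|<1$ we have $1/(1/z-\zeta)=z/(1-\zeta z)$. So $\tilde\cS=z^khq\cS$, where $k\ge0$ and both $h$ and $1/h$ are analytic on the closed disk. Moreover,
\[
q\cS-qG=\sum_{j=1}^M\frac{\kappa_jq}{z-z_j}\in\cB
\]
by Lemma~\ref{mult}. The same lemma now shows that $\tilde\cS\in\cB$ if and only if $qG\in\cB$.

Suppose that this is the case. By \eqref{E}, $f(1/z)=(f/q)(qG)+E$ belongs to $\cB$, so $f$ extends to $|z|\le R$. Evaluating this identity at a zero $z_j$ of $q$ gives
\[
f(1/z_j)-\kappa_jf'(z_j)=\frac{f'(z_j)}{q'(z_j)}\,(qG)(z_j).
\]
Thus \eqref{canon} holds exactly when $(qG)(z_j)=0$.
\end{proof}

By Theorem~\ref{general} and Lemma~\ref{translate}, comparing (A) with (B) is only a matter of dividing by the polynomials $1-z^2$ and $q$.

\begin{defn}
For $1\le t\le R$ we say that $\nu$ satisfies $(D_t)$ if there is a constant $K$ such that
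\[
\sum_{k=0}^m\hat\nu(k)t^{m-k}\le K\hat\nu(m)\qquad\text{for all }m\ge0.
\]
\end{defn}

Comparison with a geometric series shows that $(D_t)$ holds for all $t<R$ whenever $\liminf\nu(n+1)/\nu(n)\ge R$. This includes $\nu(n)=R^{|n|}\mu(n)$ for any increasing Beurling weight $\mu$ with $\mu(n)^{1/n}\to1$. The next lemma is a version of Krein's division lemma \cite{kr}.

\begin{lem}\label{divide}
Let $1/R\le|\zeta|\le1$, and suppose that $\nu$ satisfies $(D_t)$ with $t=1/|\zeta|$. If $h\in\cB$ and $h(\zeta)=0$, then $g=h/(z-\zeta)\in\cB$.
\end{lem}

\begin{proof}
The function $g$ is analytic on the unit circle, and the coefficients of $z^{-m}$ satisfy $h_m=g_{m+1}-\zeta g_m$. Telescoping and then using $h(\zeta)=0$, we get
\[
g_n\zeta^{-n}=\sum_{m<n}h_m\zeta^{-m-1}=-\sum_{m\ge n}h_m\zeta^{-m-1}.
\]
Therefore
\[
\sum_{n\ge0}\hat\nu(n)|g_n|\le t\sum_{m\ge0}|h_m|\sum_{n=0}^m\hat\nu(n)t^{m-n}
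\le Kt\sum_{m\ge0}\hat\nu(m)|h_m|.\qedhere
\]
\end{proof}

We arrive at the theorem of Geronimo and Iliev.

\begin{thm}\label{main}
Let $\rho\in\cM$, and let $\nu$ be an increasing Beurling weight with $R>1$.
\begin{itemize}
\item[(i)] If $\nu$ satisfies $(D_1)$, then {\rm(A)} implies {\rm(B)}.
\item[(ii)] If $\nu$ satisfies $(D_{1/|z_j|})$ for each zero of $f$ with $1/R\le|z_j|<1$, then {\rm(B)} implies {\rm(A)}.
\end{itemize}
In particular, {\rm(A)} and {\rm(B)} are equivalent if $(D_t)$ holds for all $1\le t<R$ and $f$ has no zero on $|z|=1/R$.
\end{thm}

\begin{proof}
(i) By Theorem~\ref{general}, $(1-z^2)G\in\cB$. Lemma~\ref{divide} at $\zeta=\pm1$ gives $G\in\cB$. Then $qG$ lies in $\cB$ and vanishes at the zeros of $q$, which is (B) by Lemma~\ref{translate}.

(ii) By Lemma~\ref{translate}, $qG$ lies in $\cB$ and vanishes at the zeros of $q$. Applying Lemma~\ref{divide} at each of them gives $G\in\cB$. Then $(1-z^2)G\in\cB$, which is (A) by Theorem~\ref{general}.
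\end{proof}

\section{Counterexamples}\label{se4}
We show that neither hypothesis in Theorem~\ref{main} can be relaxed, whatever the weight.

\begin{thm}\label{sharp}
Let $1\le t\le R$, and suppose that $\nu$ does not satisfy $(D_t)$.
\begin{itemize}
\item[(i)] If $t=1$, there is a measure in $\cM$ without masses which satisfies {\rm(A)} but not {\rm(B)}.
\item[(ii)] If $t>1$, there is a measure in $\cM$ with a single mass, at either of the positions $z_1=\pm1/t$, which satisfies {\rm(B)} but not {\rm(A)}.
\end{itemize}
\end{thm}

\begin{proof}
Choose $1\le m_1<m_2<\cdots$ such that $\sum_{k<m_i}\hat\nu(k)t^{m_i-1-k}\ge2^i\hat\nu(m_i)$. With $\gamma_i=2^{-i}/\hat\nu(m_i)$, put
\[
g(z)=1+\sum_{i\ge1}\gamma_iz^{m_i},\qquad
X(z)=\frac{g(z)-g(t)}{z-t}=\sum_{i\ge1}\gamma_i\sum_{k<m_i}t^{m_i-1-k}z^k.
\]
Both functions are analytic for $|z|<R$ and have nonnegative coefficients, and $g$ has no zeros in the closed unit disk. By construction,
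\begin{equation}\label{gX}
g(1/z)\in\cB,\qquad X(1/z)\notin\cB.
\end{equation}

(i) For $t=1$ and $|z|\le1$ we have $|X|\le\sum\gamma_im_i<1$. So $f=1+X$ has no zeros in the closed disk, and it defines a measure in $\cM$ with $G=\tilde\cS=\cS$. By Lemma~\ref{mult}, multiplication by $f^{\pm1}$ preserves $\cB$. Since $f(1/z)\notin\cB$, we have $\cS\notin\cB$, and (B) fails. On the other hand,
\[
(1-z^2)f(1/z)=z(1+z)\bigl(1/z-1+g(1/z)-g(1)\bigr)\in\cB.
\]
Hence $(1-z^2)G\in\cB$, and (A) holds by Theorem~\ref{general}.

(ii) The reflection $x\to-x$ reduces the claim to the case $z_1=1/t$. Let $f=(1-tz)g$. Both $f'(1/t)$ and $f(t)$ are negative, so the canonical mass \eqref{canon} is positive, and we take it as $\rho_1$. Since $\tilde\cS=g(1/z)/g(z)\in\cB$, condition (B) holds.

Substituting $g(1/z)=g(t)+(1/z-t)X(1/z)$ into $\cS$ gives
\[
G(z)=\frac{z-t}{z^2g(z)}\,X(1/z)
+\left[\frac{(z-t)g(t)}{z(1-tz)g(z)}-\frac{\kappa_1}{z-1/t}\right].
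\]
The poles at $1/t$ in the bracket cancel, because $\kappa_1=f(t)/f'(1/t)$. The only remaining pole of the bracket in the closed disk is at $0$, so the bracket belongs to $\cB$. The function $(z-t)/g$ and its reciprocal are analytic on the closed disk, so \eqref{gX} and Lemma~\ref{mult} show that $G\notin\cB$. However, $(z-1/t)G\in\cB$ by Lemma~\ref{translate}, and
\[
(1-t^{-2})G=(1-z^2)G+(z+1/t)(z-1/t)G.
\]
Thus $(1-z^2)G\notin\cB$, and (A) fails by Theorem~\ref{general}.
\end{proof}

\begin{remark}
Lemma 4.2 of \cite{gi} states that, for any increasing Beurling weight, division by $z-z_0$ with $|z_0|<R$ preserves weighted summability of the Taylor coefficients of a function vanishing at $z_0$. The function $g-g(t)$ above shows that this can hold for $\hat\nu$ only if $(D_t)$ holds for all $1\le t<R$. So our restriction on the weight is tacitly present in the proof given in \cite{gi}.
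\end{remark}

Both parts of Theorem~\ref{sharp} actually occur.

\begin{example}
No weight satisfies $(D_R)$. Indeed, $(D_R)$ would force the partial sums of $\hat\nu(m)R^{-m}$, and hence these terms themselves, to grow exponentially, contrary to $\hat\nu(m)^{1/m}\to R$. So for every weight, a zero on $|z|=1/R$ can destroy the implication from (B) to (A).

For an explicit instance take $\nu(n)=2^{|n|}$, $t=2$ and
\[
g(z)=1+\sum_{m\ge1}\frac{(z/2)^m}{m^3}.
\]
This function has positive coefficients and no zeros in the closed unit disk. The coefficient of $z^k$ in $X$ is $2^{-k-1}\sum_{m>k}m^{-3}$, which is of order $2^{-k}k^{-2}$, so \eqref{gX} holds. By the proof of part (ii), the measure with Jost function $(1-2z)g(z)$ and the canonical mass at $x=5/4$ satisfies (B) but not (A).
\end{example}

\begin{example}
Let $s(m)$ be the sum of the binary digits of $m$, and put
\[
\phi(n)=\min_{m\ge n}\bigl(m+s(m)\bigr),\qquad \nu(n)=e^{\phi(|n|)}.
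\]
The function $\phi$ is nondecreasing, it is subadditive because $s$ is, and $n\le\phi(n)\le n+s(n)$. So $\nu$ is an increasing Beurling weight with $R=e$. For $1\le j\le k/2$ we have $s(2^k-j)=k-s(j-1)\ge j+1$. It follows that $\phi(n)=2^k+1$ for all $2^k-k/2\le n\le2^k$. Hence
\[
\sum_{n\le2^k}\hat\nu(n)\ge\frac k4\,\hat\nu(2^k),
\]
and $(D_1)$ fails. For this weight (A) does not imply (B), even for measures without masses.
\end{example}

\end{document}
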